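\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\SCH}{\mathsf{SCH}}

\begin{document}

\title[Almost discretely Lindel\"of spaces]{An almost discretely Lindel\"of space that is not linearly Lindel\"of, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it } \newline
{\it 2020 MSC}: 54D20, 54A25, 54H11, 03E04\newline
{\it Key words and phrases.} almost discretely Lindel\"of, linearly Lindel\"of, S-space, good scale, singular cardinals hypothesis.}

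\begin{abstract}
A space is \emph{almost discretely Lindel\"of} if each of its discrete subspaces lies in a Lindel\"of subspace. Juh\'asz, Tkachuk and Wilson asked whether there is, in $\ZFC$, such a space which is not linearly Lindel\"of. We show that there is a zero-dimensional Hausdorff one, all of whose finite powers are almost discretely Lindel\"of as well, and we deduce that there is an example which is a topological group. The proof consists of two constructions. One applies when $2^{\beth_\omega}=\beth_\omega^+$, and the other uses the good scale which Shelah's pcf theory provides when this equation fails.
\end{abstract}
\maketitle

In \emph{Weakly linearly Lindel\"of monotonically normal spaces are Lindel\"of} \cite{JTW}, Juh\'asz, Tkachuk and Wilson study the spaces in which every discrete subspace is contained in a Lindel\"of subspace, and call them \emph{almost discretely Lindel\"of}. The name refers to Arhangel'skii's \emph{discretely Lindel\"of} spaces, in which every discrete subspace has Lindel\"of closure. A regular space with this stronger property is linearly Lindel\"of \cite{AB}. The weaker property consistently does not suffice for that conclusion, but the examples given in \cite{JTW} are S-spaces, and these do not exist under the Proper Forcing Axiom \cite{T2}. Whether an example can be found in $\ZFC$ is left open in \cite{JTW}, immediately after Example 3.22. The recent preprint \cite{DL} presents a discretely Lindel\"of space which is not Lindel\"of. By the result just quoted, no regular space of that kind can answer the question.

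This note answers it affirmatively. We first isolate three properties of a space, relative to a cardinal $\mu$, which together make it an example. We then construct a space with these properties twice, from two different hypotheses on a singular cardinal $\mu$ of countable cofinality. Neither hypothesis is assumed in the final result, because a theorem of Shelah implies that one of them always holds for some $\mu\leq\beth_\omega$. At the end we turn the example into a topological group.

We write $\hd(X)$ for the hereditary density of $X$. Recall that $\hd(X)>\mu$ if and only if $X$ contains a \emph{left-separated} sequence of length $\mu^+$, that is, a sequence in which no term belongs to the closure of the set of earlier terms. For ordinal-valued functions on $\omega$, the symbol $\leq$ denotes domination everywhere, while $<^*$, $\leq^*$ and $=^*$ allow finitely many exceptions. The coordinates of a tuple $\bar x\in X^k$ are $x^0,\dots,x^{k-1}$. For background on scales see \cite{CFM} or \cite{E}.

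The two properties to be separated are these.

\begin{definition}\label{main-def}
A space $X$ is \emph{almost discretely Lindel\"of} if for every discrete subspace $D\subseteq X$ there is a Lindel\"of subspace $L$ with $D\subseteq L\subseteq X$. It is \emph{linearly Lindel\"of} if every open cover of $X$ which is linearly ordered by inclusion has a countable subcover.
\end{definition}

Under a strong enough separation axiom the first property implies much more than the second, whereas S-spaces can separate them.

\begin{proposition}[\cite{JTW}]\label{known}
Every monotonically normal, almost discretely Lindel\"of space is Lindel\"of. Every countably compact, noncompact S-space is almost discretely Lindel\"of and not linearly Lindel\"of.
\end{proposition}

The question is one about regular spaces. A merely Hausdorff example is obtained by well-ordering a set of reals in type $\omega_1$ and adding the initial segments to its topology.

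\begin{remark}\label{omega1}
If there are no S-spaces, then every set $A$ of size $\omega_1$ in a regular almost discretely Lindel\"of space has a complete accumulation point. Otherwise $A$ is locally countable, so it has an uncountable right-separated subspace. That subspace is not an S-space and therefore contains an uncountable discrete set. This set lies in a Lindel\"of subspace and has a complete accumulation point there, a contradiction. A $\ZFC$ construction must therefore look to a cardinal above $\omega_1$.
\end{remark}

Analogues of S-spaces at successors of singular cardinals do exist in $\ZFC$, by work of Todorcevic \cite{T1}. Their discrete subspaces need not be countable, however, so Lindel\"of supersets no longer come for free. Accumulation points have to be supplied for all these subspaces, and the new points must not form large discrete sets of their own. The next definition records what is needed.

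\begin{definition}\label{suitable}
Let $\mu$ be an infinite cardinal. A zero-dimensional Hausdorff space $X$ of cardinality at most $\mu^+$ is \emph{$\mu$-suitable} if
\begin{enumerate}
\item $\hd(X^k)\leq\mu$ for every $k<\omega$,
\item every subset of $X$ of size at most $\mu$ is contained in a subspace all of whose finite powers are Lindel\"of, and
\item $X$ is the union of an increasing $\mu^+$-sequence of proper open subsets.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
There is a zero-dimensional Hausdorff space $X$, of cardinality at most $\beth_\omega^+$, such that every finite power of $X$ is almost discretely Lindel\"of and $X$ is not linearly Lindel\"of.
\end{theorem}

Four lemmas precede the proof. The first two produce a suitable space from an instance of the generalized continuum hypothesis, and the other two produce one from a good scale.

For Lemmas \ref{sets} and \ref{first}, let $\mu$ be an uncountable strong limit cardinal of countable cofinality, put $\lambda=\mu^+$, and assume that $2^\mu=\lambda$. Call a set \emph{small} if it has size less than $\mu$. An \emph{array of width $k$}, where $1\leq k<\omega$, is a family
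$$\mathcal A=\langle A_{i,l}\,|\,i<\mu,\ l<k\rangle$$
of pairwise disjoint nonempty subsets of $\lambda$ whose sizes have a common bound below $\mu$. Its $i$th \emph{row} is $\langle A_{i,l}\,|\,l<k\rangle$. Suppose that $F\subseteq\lambda$ is finite, that a set $W_\alpha$ is given for each $\alpha\in F$, and that $\varepsilon:k\times F\to 2$. The $i$th row \emph{realizes} $\varepsilon$ if $A_{i,l}\subseteq W_\alpha$ whenever $\varepsilon(l,\alpha)=1$ and $A_{i,l}\cap W_\alpha=\varnothing$ whenever $\varepsilon(l,\alpha)=0$.

The following is the Hajnal--Juh\'asz construction of hereditarily finally dense sets \cite{HJ}, carried out with small sets in the role of points.

\begin{lemma}\label{sets}
There are sets $W_\alpha\subseteq\alpha$, for $\alpha<\lambda$, such that
\begin{itemize}
\item every small subset of $\lambda$ is contained in some $W_\alpha$, and
\item for every array $\mathcal A$, of width $k$ say, there is $\gamma(\mathcal A)<\lambda$ such that for every finite $F\subseteq\lambda\setminus\gamma(\mathcal A)$, each $\varepsilon:k\times F\to2$ is realized by some row of $\mathcal A$.
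\end{itemize}
\end{lemma}

\begin{proof}
There are at most $\lambda^\mu=\lambda$ arrays, and the entries of each have bounded union in $\lambda$. So we may assign distinct ordinals $\gamma(\mathcal A)<\lambda$ to the arrays in such a way that every entry of $\mathcal A$ is a subset of $\gamma(\mathcal A)$. For the same reason we may list the small subsets of $\lambda$, with repetitions, as $\langle B_\alpha\,|\,\alpha<\lambda\rangle$ with $B_\alpha\subseteq\alpha$. We define the sets $W_\alpha$ recursively, maintaining the following statement.
\begin{itemize}
\item[$(*)_\alpha$] If $\mathcal A$ is an array of width $k$ and $F$ is a finite subset of $\alpha\setminus\gamma(\mathcal A)$, then each $\varepsilon:k\times F\to 2$ is realized by $\mu$ many rows of $\mathcal A$.
\end{itemize}
Every row realizes the empty function, so $(*)_0$ holds. Since the sets $F$ are finite, the statement persists at limit stages.

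Assume $(*)_\alpha$. A \emph{task} is a triple $(\mathcal A,\varepsilon,e)$ in which $\mathcal A$ is an array of some width $k$ with $\gamma(\mathcal A)\leq\alpha$, the function $\varepsilon$ is as in $(*)_\alpha$, and $e:k\to2$. There are at most $\mu$ tasks. If there are none, let $W_\alpha=B_\alpha$. Otherwise list the tasks in a sequence of length $\mu$ in which each occurs $\mu$ times, and go through the list.

Let $(\mathcal A,\varepsilon,e)$ be the task in position $\eta<\mu$. If some entry of $\mathcal A$ has size greater than $|\eta|$, do nothing. Otherwise select a row of $\mathcal A$ which realizes $\varepsilon$ and whose entries are disjoint from $B_\alpha$ and from the entries of all rows selected at earlier positions. This is possible: the set to be avoided has size at most $|B_\alpha|+|\eta|+\aleph_0<\mu$, so it meets fewer than $\mu$ rows of $\mathcal A$. Mark the $l$th entry of the selected row if $e(l)=1$.

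Let $W_\alpha$ be the union of $B_\alpha$ and all the marked entries. Then $W_\alpha\subseteq\alpha$, and the unmarked entries of selected rows are disjoint from $W_\alpha$. Each task is passed over fewer than $\mu$ times, so $\mu$ many distinct rows are selected for it. The rows selected for $(\mathcal A,\varepsilon,e)$ realize the extension of $\varepsilon$ given by $(l,\alpha)\mapsto e(l)$. Hence $(*)_{\alpha+1}$ holds.
\end{proof}

Because the lemma makes whole small sets behave like single points, it also controls every point in their closures.

\begin{lemma}\label{first}
If $\mu$ is an uncountable strong limit cardinal of countable cofinality and $2^\mu=\mu^+$, then there is a $\mu$-suitable space.
\end{lemma}

\begin{proof}
Take the sets $W_\alpha$ of Lemma \ref{sets}. For $\xi<\lambda$ define a point $x_\xi$ of the Cantor cube $\{0,1\}^\lambda$ by letting $x_\xi(\alpha)=1$ if and only if $\xi\in W_\alpha$. For small $A\subseteq\lambda$ let $K_A$ be the closure of $\{x_\xi\,|\,\xi\in A\}$ in the cube, and let
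$$X=\bigcup\{K_A\,|\,A\subseteq\lambda\text{ is small}\}.$$
Each $K_A$ is compact, $K_{A\cup B}=K_A\cup K_B$, and $|K_A|\leq 2^{2^{|A|}}<\mu$. In particular $|X|\leq\lambda$. For each $p\in X$ fix a small set $A(p)$ with $p\in K_{A(p)}$. We check the three clauses of Definition \ref{suitable}.

For (3), let $U_\beta$ be the set of $p\in X$ such that $p(\alpha)=1$ for some $\alpha<\beta$. These sets are open and increase with $\beta<\lambda$. They cover $X$, because $A(p)\subseteq W_\alpha$ implies $p(\alpha)=1$. They are proper subsets, because $W_\alpha\subseteq\alpha$ for all $\alpha$ and hence $x_\beta\notin U_\beta$.

For (2), let $Y\subseteq X$ have size at most $\mu$, and let $\langle\kappa_n\,|\,n<\omega\rangle$ be an increasing sequence of infinite cardinals cofinal in $\mu$. We can write $Y=\bigcup_nY_n$ so that $|Y_n|\leq\kappa_n$ and $|A(p)|\leq\kappa_n$ for all $p\in Y_n$. Then $A_n=\bigcup_{p\in Y_n}A(p)$ is small, and $Y$ is contained in the $\sigma$-compact subspace $\bigcup_nK_{A_n}$ of $X$. The finite powers of this subspace are $\sigma$-compact as well.

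Suppose finally that (1) fails, and let $k\geq1$ be least such that $X^k$ contains a left-separated sequence $\langle\bar p_j\,|\,j<\lambda\rangle$. By the minimality of $k$, a subspace of $X^k$ homeomorphic to $X^{k-1}$ contains at most $\mu$ terms of the sequence. Consequently at most $\mu$ terms have two equal coordinates, and any given point of $X$ is a coordinate of at most $\mu$ terms. For each $j$ choose a finite $F_j\subseteq\lambda$ such that
\begin{equation}\label{sep}
\text{there is no $j'<j$ with $p_{j'}^l\restriction F_j=p_j^l\restriction F_j$ for all $l<k$.}\tag{$\dagger$}
\end{equation}
After passing to a subsequence of length $\lambda$ we may assume that
\begin{itemize}
\item the coordinates of each $\bar p_j$ are distinct,
\item there is an infinite $\kappa<\mu$ with $|A(p_j^l)|\leq\kappa$ for all $j$ and $l$,
\item the sets $F_j$ form a $\Delta$-system with root $R$, and
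\item for each $l<k$ the restriction $p_j^l\restriction R$ does not depend on $j$.
\end{itemize}

By recursion on $i<\mu$ we choose indices $j_i<\lambda$ and pairwise disjoint sets $A_{i,l}$ of size at most $\kappa$ such that $p^l_{j_i}\in K_{A_{i,l}}$ for all $l<k$. At step $i$ the union $B$ of the sets chosen so far is small. Since $|K_B|<\mu$, there is an index $j_i$ such that no coordinate of $\bar p_{j_i}$ lies in $K_B$. Take pairwise disjoint open neighborhoods $O_l$ of the points $p^l_{j_i}$ and put
$$A_{i,l}=\{\xi\in A(p^l_{j_i})\setminus B\,|\,x_\xi\in O_l\}.$$
These sets are as required, and in particular they are nonempty.

The sets $A_{i,l}$ form an array $\mathcal A$. Choose $j<\lambda$ above every $j_i$ such that $F=F_j\setminus R$ is disjoint from $\gamma(\mathcal A)$, and define $\varepsilon:k\times F\to2$ by $\varepsilon(l,\alpha)=p_j^l(\alpha)$. Some row of $\mathcal A$, say the $i$th, realizes $\varepsilon$. For each $l<k$, all the points $x_\xi$ with $\xi\in A_{i,l}$ then agree with $p_j^l$ on $F$, and therefore so does $p^l_{j_i}\in K_{A_{i,l}}$. The points $p^l_{j_i}$ and $p_j^l$ also agree on $R$. This contradicts \eqref{sep}.
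\end{proof}

The second construction makes no use of cardinal arithmetic.

\begin{definition}\label{good}
Let $\mu$ be a singular cardinal of countable cofinality. A \emph{good scale at $\mu$} consists of a strictly increasing sequence $\langle\kappa_n\,|\,n<\omega\rangle$ of infinite regular cardinals with supremum $\mu$ and a sequence $\langle h_\alpha\,|\,\alpha<\mu^+\rangle$, increasing and cofinal in $(\prod_n\kappa_n,<^*)$, with the following property. For every $\delta<\mu^+$ of uncountable cofinality there are a cofinal set $C_\delta\subseteq\delta$ and an $m_\delta<\omega$ such that $\langle h_\gamma(n)\,|\,\gamma\in C_\delta\rangle$ is strictly increasing for each $n\geq m_\delta$.
\end{definition}

For Lemmas \ref{lindelof} and \ref{second}, fix such a scale. We may assume that $C_\delta$ has order type $\cf(\delta)$ and that $\cf(\delta)<\kappa_{m_\delta}$. When $\delta$ has uncountable cofinality, define $g_\delta\in\prod_n\kappa_n$ by
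$$g_\delta(n)=\sup\{h_\gamma(n)\,|\,\gamma\in C_\delta\}\quad\text{for }n\geq m_\delta,$$
and $g_\delta(n)=0$ for $n<m_\delta$. For all other $\alpha<\mu^+$ let $g_\alpha=h_\alpha$. Then
$$h_\beta<^*g_\alpha\leq^*h_\alpha\quad\text{whenever }\beta<\alpha<\mu^+.$$
Only the inequality $g_\delta\leq^*h_\delta$ needs comment. As $\cf(\delta)>\omega$, there is an $m\geq m_\delta$ such that cofinally many $\gamma\in C_\delta$ satisfy $h_\gamma(n)<h_\delta(n)$ for all $n\geq m$, and these $\gamma$ suffice to compute the suprema. It follows that $\langle g_\alpha\,|\,\alpha<\mu^+\rangle$ is also increasing and cofinal in $(\prod_n\kappa_n,<^*)$. Let
$$S=\Big\{x\in\prod_{n<\omega}(\kappa_n+1)\ \Big|\ x=^*g_\alpha\text{ for some }\alpha<\mu^+\Big\}.$$
Write $\rk(x)$ for the unique such $\alpha$, and put $S_\beta=\{x\in S\,|\,\rk(x)<\beta\}$. Note that $|S_\beta|\leq\mu$ for $\beta<\mu^+$.

For $x\in S$ and a finite partial function $s$ on $\omega$ with $s(n)<x(n)$ for all $n\in\dom(s)$, let
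$$N(x,s)=\{y\in S\,|\,y\leq x\text{ and }s(n)<y(n)\text{ for all }n\in\dom(s)\}.$$
For fixed $x$ these sets are closed under finite intersections, and $y\in N(x,s)$ implies $N(y,s)\subseteq N(x,s)$. So they form open neighborhood bases for a topology on $S$. This topology refines the product of the order topologies, in which each $N(x,s)$ is closed. Hence $S$ is Hausdorff and zero-dimensional.

Sets like $S$ go back to Kojman and Shelah \cite{KS}, and Kojman and Lubitch \cite{KL} used good scales to find accumulation points in them. Making the lower cones $\{y\,|\,y\leq x\}$ open is Todorcevic's device \cite{T1,T2}. Eisworth and Kojman \cite{EK} make upper cones open instead, and from a good scale at $\aleph_\omega$ they obtain a space which \emph{is} linearly Lindel\"of.

\begin{lemma}\label{lindelof}
For all $\beta<\mu^+$ and $1\leq k<\omega$, the space $(S_{\beta+1})^k$ is Lindel\"of.
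\end{lemma}

\begin{proof}
Let $\mathcal U$ be a family of open subsets of $S^k$ which covers $(S_{\beta+1})^k$. Say that a set is \emph{countably covered} if countably many members of $\mathcal U$ cover it, and suppose that $(S_{\beta+1})^k$ is not. Among the tuples $\langle\delta_l\,|\,l<k\rangle$ of ordinals at most $\beta+1$ for which
$$P=\prod_{l<k}S_{\delta_l}$$
is not countably covered, choose one which is minimal in the coordinatewise order. No $\delta_l$ is zero, and by minimality no $\delta_l$ has cofinality $\omega$.

Let $\chi$ be a sufficiently large regular cardinal. Take a countable $M\prec H(\chi)$ containing $\mathcal U$, $S$, $\beta$, the ordinals $\delta_l$, and the sequences of the $\kappa_n$, $h_\alpha$, $g_\alpha$, $C_\delta$ and $m_\delta$. For each $l<k$ define ordinals $\rho_l\leq\beta$ and $\sigma_l<\delta_l$ as follows.
\begin{itemize}
\item If $\delta_l$ is a successor, let $\rho_l=\sigma_l$ be its predecessor.
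\item If $\cf(\delta_l)>\omega$, let $\rho_l=\delta_l$. Choose $\gamma_l\in C_{\delta_l}$ above every element of $M\cap\delta_l$, and let $\sigma_l=\gamma_l+1$.
\end{itemize}
By minimality, each set $\{\bar x\in P\,|\,\rk(x^l)<\sigma_l\}$ is countably covered. So there is an $\bar x\in P$ which lies in no member of $\mathcal U\cap M$ and satisfies $\rk(x^l)\geq\sigma_l$ for all $l<k$. Let $z^l(n)$ be the least ordinal in $M$ which is greater than or equal to $x^l(n)$. This exists and is at most $\kappa_n$, since $\kappa_n\in M$.

We claim that $z^l=^*g_{\rho_l}$. All values of $g_{\rho_l}$ lie in $M$. If $\delta_l$ is a successor then $x^l=^*g_{\rho_l}$, and the claim follows. Suppose that $\delta=\delta_l$ has uncountable cofinality. For all sufficiently large $n\geq m_\delta$ we have
$$h_{\gamma_l}(n)<x^l(n)<g_\delta(n).$$
Fix such an $n$, and let $\xi\in M$ be below $g_\delta(n)$. By elementarity there is a $\gamma\in C_\delta\cap M$ with $\xi<h_\gamma(n)$. Since $\gamma<\gamma_l$ and both belong to $C_\delta$, we get $\xi<h_{\gamma_l}(n)<x^l(n)$. Thus $z^l(n)=g_\delta(n)$, which proves the claim.

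Each $z^l$ is therefore obtained from $g_{\rho_l}\in M$ by changing finitely many values to other elements of $M$. Hence $\bar z\in M\cap(S_{\beta+1})^k$. By elementarity there are $U\in\mathcal U\cap M$ and finite partial functions $s^l\in M$ with $\prod_{l<k}N(z^l,s^l)\subseteq U$. Each value $s^l(n)$ is an element of $M$ below $z^l(n)$, and so it is below $x^l(n)$. As $x^l\leq z^l$, we have $x^l\in N(z^l,s^l)$ for every $l<k$. Then $\bar x\in U$, contrary to the choice of $\bar x$.
\end{proof}

The diagonal bound in the next proof is the one used for upper cones in \cite[Lemma 6]{EK}.

\begin{lemma}\label{second}
The space $S$ is $\mu$-suitable.
\end{lemma}

\begin{proof}
Clearly $|S|=\mu^+$. If $y\leq x$ in $S$ then $\rk(y)\leq\rk(x)$, so the sets $S_\beta$ are open. They witness clause (3) of Definition \ref{suitable}. Every subset of $S$ of size at most $\mu$ lies in some $S_{\beta+1}$, so clause (2) follows from Lemma \ref{lindelof}.

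We prove clause (1) by induction on $k$, the case $k=0$ being trivial. Let $k\geq1$ and $Y\subseteq S^k$. Put
$$Y_n=\{\bar y\in Y\,|\,y^l(m)<\kappa_m\text{ for all }l<k\text{ and all }m\geq n\}.$$
These sets increase with $n$, and their union is $Y$. Let $T_n$ be the set of tuples $\bar y\restriction n=\langle y^l\restriction n\,|\,l<k\rangle$ with $\bar y\in Y_n$, and for each $t\in T_n$ choose $\bar y_t\in Y_n$ with $\bar y_t\restriction n=t$. Since $|T_n|<\kappa_n$, the set $D$ of all the chosen tuples has size at most $\mu$. For the same reason, and because each $\kappa_m$ is regular, the formula
$$f(m)=\sup\{y_t^l(m)\,|\,l<k,\ n\leq m,\ t\in T_n\}$$
defines an element of $\prod_m\kappa_m$. Fix $\beta<\mu^+$ with $f<^*g_\beta$.

Suppose that $\bar y\in Y$ has no coordinate in $S_\beta$, and let $\prod_{l<k}N(y^l,s^l)$ be a basic neighborhood of $\bar y$. Take $n$ so large that $\bar y\in Y_n$, that $\dom(s^l)\subseteq n$ for all $l$, and that $f(m)<y^l(m)$ for all $l$ and all $m\geq n$. Let $t=\bar y\restriction n$. Then $y_t^l$ agrees with $y^l$ below $n$, and $y_t^l(m)\leq f(m)<y^l(m)$ for $m\geq n$. So $\bar y_t$ lies in the given neighborhood. This shows that $\bar y$ is in the closure of $D$.

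The rest of $Y$ is the union of the sets $\{\bar y\in Y\,|\,y^l=x\}$, where $l<k$ and $x\in S_\beta$. There are at most $\mu$ of these. Each embeds in $S^{k-1}$ and so has a dense subset of size at most $\mu$. Together with $D$, these subsets form a dense subset of $Y$ of size at most $\mu$.
\end{proof}

It remains to see that one of the two constructions is always available. The singular cardinals hypothesis $\SCH$ \emph{fails at} a singular cardinal $\nu$ if $2^{\cf(\nu)}<\nu$ and $\nu^{\cf(\nu)}>\nu^+$.

\begin{proposition}[Silver \cite{Si}, Shelah \cite{Sh}]\label{shelah}
If $\mu$ is the least singular cardinal at which $\SCH$ fails, then $\mu$ has countable cofinality and there is a good scale at $\mu$.
\end{proposition}

The assertion about the cofinality is Silver's. Shelah shows that $\mathrm{pp}(\mu)>\mu^+$ for this $\mu$, and that this inequality yields a \emph{better} scale of length $\mu^+$; see \cite[Chapters II and IX]{Sh}, and also \cite{E}. Every better scale is good \cite{CFM}.

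\begin{proof}[Proof of Theorem \ref{main}]
We first find a $\mu$-suitable space for some $\mu\leq\beth_\omega$.

\textbf{Case 1: $2^{\beth_\omega}=\beth_\omega^+$.} Apply Lemma \ref{first} with $\mu=\beth_\omega$.

\textbf{Case 2: $2^{\beth_\omega}>\beth_\omega^+$.} Since $\beth_\omega$ is a strong limit of countable cofinality, we have $\beth_\omega^{\aleph_0}=2^{\beth_\omega}$, and so $\SCH$ fails at $\beth_\omega$. By Proposition \ref{shelah} there is a good scale at some $\mu\leq\beth_\omega$. Apply Lemma \ref{second}.

Now let $X$ be $\mu$-suitable. A discrete subspace $D$ of $X^k$ has no proper dense subset, so $|D|\leq\mu$ by clause (1) of Definition \ref{suitable}. By clause (2), the coordinates of the elements of $D$ all lie in a subspace $L$ for which $L^k$ is Lindel\"of. As $D\subseteq L^k$, the space $X^k$ is almost discretely Lindel\"of. On the other hand, any countably many members of the increasing cover in clause (3) are contained in a single member, which is a proper subset of $X$. Hence $X$ is not linearly Lindel\"of.
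\end{proof}

\begin{corollary}\label{group}
There is a Hausdorff abelian topological group which is not linearly Lindel\"of and all of whose finite powers are almost discretely Lindel\"of.
\end{corollary}

\begin{proof}
Let $X$ be $\mu$-suitable, and let $G$ be the free abelian topological group on $X$. This group is Hausdorff, and $X$ is a closed subspace which generates it \cite[Section 7.1]{AT}. Linear Lindel\"ofness passes to closed subspaces, so $G$ is not linearly Lindel\"of.

Every element of $G$ has the form $\pm x_0\pm\dots\pm x_{r-1}$ with $x_i\in X$. So $G^k$ is a countable union of continuous images of finite powers of $X$, and $\hd(G^k)\leq\mu$. A discrete subspace $D$ of $G^k$ thus has size at most $\mu$, and its elements can be written using at most $\mu$ points of $X$. These points lie in a subspace $L\subseteq X$ whose finite powers are Lindel\"of. If $H$ is the subgroup generated by $L$, then $D\subseteq H^k$. The space $H^k$ is a countable union of continuous images of finite powers of $L$, and is therefore Lindel\"of.
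\end{proof}

The cardinality of our example depends on the universe in which it is built. It can be taken to be $\aleph_{\omega+1}$ if there is a good scale at $\aleph_\omega$, and also if $\aleph_\omega$ is a strong limit with $2^{\aleph_\omega}=\aleph_{\omega+1}$. In general the argument gives only the bound $\beth_\omega^+$. Nor does it address normality, which lies between the regularity of our spaces and the monotone normality in Proposition \ref{known}.

\begin{question}
Does $\ZFC$ prove that there is a regular almost discretely Lindel\"of space of cardinality at most $\aleph_{\omega+1}$ which is not linearly Lindel\"of? Does it prove that there is a normal one, of any cardinality?
\end{question}

\end{document}
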